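\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\noindent{\LARGE\bf A short proof of the Matsubara expansion of equilibrium states in perturbative Algebraic Quantum Field Theory.\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract}
Braga de G\'oes Vasconcellos, Drago and Pinamonti expanded the Fredenhagen--Lindner equilibrium state of a massive scalar field in graphs which conserve the Matsubara frequency at every vertex and, in the adiabatic limit, the spatial momentum. We give a short proof of this result for arbitrary microcausal functionals. Each edge is oriented by the sign of its energy, and we follow the edges of large momentum. Either we close a cycle, which winds around the thermal circle and collects a Boltzmann factor, or we stop at a sink, where microcausality gives rapid decay. Hence the integrand of every graph is a Schwartz function of the momenta, uniformly in the imaginary times. The two conservation laws and the existence of the adiabatic limit follow by elementary Fourier analysis. We also show that the frequency sums converge absolutely.\par}

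\section{Introduction}

Since the work of Matsubara \cite{Mat55}, perturbation theory at inverse temperature $\beta$ has been formulated on a circle of imaginary times of length $\beta$. Integrating a vertex over this circle forces the discrete frequencies meeting there to add up to zero. In four dimensions the interaction cannot be restricted to a sharp real time, so this rule needs a justification.

Fredenhagen and Lindner \cite{FL14}, adapting a construction of Araki \cite{Ar73}, obtained an interacting equilibrium state in perturbative algebraic quantum field theory (pAQFT) from an interaction Hamiltonian smeared in time. Braga de G\'oes Vasconcellos, Drago and Pinamonti \cite{BDP19} showed that Matsubara's rule survives the smearing if the propagator is suitably modified. Their main result consists of the conservation of frequencies \cite[Thm.~3.1]{BDP19} and of the existence of the adiabatic limit, with conservation of spatial momenta \cite[Thm.~3.2]{BDP19}.

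\bigskip
The difficulty is an ultraviolet one. An edge of energy $w$ which spans an imaginary time $\tau$ is damped by $e^{-\tau w}$, and the damping is lost as $\tau\to0$. In \cite{BDP19} this is handled by mollifying the mass shells, cutting the domain of the imaginary times into simplices, and splitting each simplex repeatedly, with a rotation by the KMS condition after each splitting. On the resulting pieces \cite[Prop.~9]{FL14} is applied. A rearrangement of the imaginary times by the KMS condition also underlies the clustering estimate \cite[Thm.~4]{FL14}, which was extended to Dirac fields in \cite{Ga24}.

We replace this procedure with one observation: the imaginary times spanned by the edges of an oriented cycle add up to at least $\beta$, wherever the vertices are. This gives a single estimate, Proposition \ref{pr:decay}, which holds for all positions and all orderings of the vertices. It also controls derivatives in the momenta, so that the adiabatic limit needs no separate clustering theorem. No estimate from \cite{BDP19} or \cite{FL14} is used. The spatial decay we obtain is faster than any power. This suffices for both theorems, although it is weaker than the exponential decay in \cite[Thm.~4]{FL14}.

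\bigskip
Several ingredients are known. The treatment of sinks is the mechanism which makes the product of microcausal functionals well defined \cite{BFK96,HW01}, and it is also behind \cite[Prop.~9]{FL14}. Orienting edges by their energy is customary in time-ordered perturbation theory; oriented cycles of energy flow are used at zero temperature in \cite{BCLS22}. The symmetrisation in the imaginary times and the modified propagator are taken from \cite{BDP19}. Our contribution is the alternative between cycles and sinks as the source of the uniform estimate, together with a proof that the frequency sums converge absolutely. The latter is evident for ordinary Matsubara sums \cite{Es10}, but the modified propagator decays only as the first inverse power of the frequency.

\bigskip
Section \ref{sec:setting} fixes the setting. Section \ref{sec:expansion} contains the estimate and the two theorems. In section \ref{sec:example} we test the result on the graph with two edges.

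\section{Microcausal functionals and equilibrium states}\label{sec:setting}

We consider a real scalar field of mass $m>0$ on Minkowski spacetime, and we fix $0<\beta<\infty$. We write $px=-p_0x^0+\mathbf p\cdot\mathbf x$, $w=\sqrt{|\mathbf p|^2+m^2}$ and $\overline{V^\pm}=\{p\,|\,\pm p_0\geq|\mathbf p|\}$. Norms are Euclidean, and $e_0$ is the unit time vector.

A smooth functional $A$ of the field is {\bf microcausal}, $A\in\mathcal F$, if its derivatives $A^{(d)}$ are compactly supported symmetric distributions whose wave front sets contain no covector in $(\overline{V^+})^d\cup(\overline{V^-})^d$. Let $a=A^{(d)}(0)$ and $\hat a(k_1,\dots,k_d)=\langle a,e^{-i\sum k_jx_j}\rangle$. We shall use the following property.

\begin{itemize}
\item[(M)] Every derivative of $\hat a$, of order $\geq0$, is polynomially bounded, and it decreases rapidly in a conic neighbourhood of each non-zero point of $(\overline{V^+})^d$.
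\end{itemize}

\noindent Indeed, the Fourier transform of a compactly supported distribution is smooth and polynomially bounded, and it decreases rapidly near every direction which does not occur in the wave front set \cite[Thm.~7.3.1, Prop.~8.1.3]{Ho03}. Differentiating $\hat a$ amounts to multiplying $a$ by a polynomial, which enlarges neither its support nor its wave front set.

\subsection{The free state and its connected functions}

The free equilibrium state $\omega^\beta$ is quasifree, with two-point function
\begin{equation}\label{eq:2pt}
\Delta^\beta_+(x)=\int d\mu(p)\,\frac{e^{ipx}}{2p_0(1-e^{-\beta p_0})},\qquad
d\mu(p)=\big(\delta(p_0-w)+\delta(p_0+w)\big)\frac{d^4p}{(2\pi)^3}.
\end{equation}
Functionals are normal ordered with respect to $\Delta_+^\beta$. The free translation by $(t,\mathbf x)$ is denoted by $\alpha_{t,\mathbf x}$, and $\alpha_t=\alpha_{t,0}$.

For $n\geq1$, let $\mathcal G^c_{n+1}$ be the set of connected graphs on the vertices $0,\dots,n$. Multiple edges are allowed, and every edge $l\in E=E(G)$ has distinct ends $s(l)<r(l)$. We set $\Sym(G)=\prod_{i<j}l_{ij}!$, where $l_{ij}$ counts the edges between $i$ and $j$. Given $A_0,\dots,A_n\in\mathcal F$, let
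\[
\Psi_G=a_0\otimes\dots\otimes a_n,\qquad a_j=A_j^{(d_j)}(0),
\]
where $d_j$ is the degree of the vertex $j$. The arguments of $a_j$ are named $x_l$ for $s(l)=j$ and $y_l$ for $r(l)=j$. By Wick's theorem the {\bf connected functions} at real times are, with $t_0=0$,
\begin{equation}\label{eq:wick}
\omega^{\beta,c}(A_0\otimes\alpha_{t_1}A_1\otimes\dots\otimes\alpha_{t_n}A_n)
=\sum_{G\in\mathcal G^c_{n+1}}\frac{1}{\Sym(G)}
\Big\langle\prod_{l\in E}\Delta_+^\beta\big(x_l-y_l+(t_{s(l)}-t_{r(l)})e_0\big),\Psi_G\Big\rangle .
\end{equation}
The brackets are the pairings in the sense of H\"ormander which define the product of $\mathcal F$ \cite{HW01}. Such a pairing is the limit of those in which $\Psi_G$ is convolved with a smooth compactly supported approximate identity \cite[Sec.~8.2]{Ho03}. At imaginary times the connected functions are defined by analytic continuation.

Sums over graphs are formal series in the coupling $\lambda$ and in $\hbar$, a power of which is understood on every edge. Each order contains finitely many terms, and all statements below hold order by order.

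\subsection{The interacting state}

Let $V=\int\chi(t)h(\mathbf x)\mathcal L_I(t,\mathbf x)\,dt\,d^3\mathbf x$, where $h\in C_0^\infty(\mathbb R^3)$ and the smooth function $\chi$ rises from $0$ to $1$ in a finite time. Let $R_V$ be the Bogoliubov map and $K=R_V(\int\dot\chi h\mathcal L_I)$. The {\bf equilibrium state} of \cite{FL14} is
\begin{equation}\label{eq:state}
\omega^{\beta,V}(A)=\omega^\beta(A)+\sum_{n\geq1}(-1)^n\int_{\beta S_n}dU\,\omega^{\beta,c}(A\otimes\alpha_{iu_1}K\otimes\dots\otimes\alpha_{iu_n}K),
\end{equation}
where $U=(u_1,\dots,u_n)$ and $\beta S_n=\{0<u_1<\dots<u_n<\beta\}$. We also write $\beta B_n=(0,\beta)^n$, we let $D_n$ be the null set on which two of the $u_j$ coincide, and we always put $u_0=0$.

As in \cite{BDP19}, the {\bf adiabatic limit} is taken in two steps. First $h$ is set to $1$ inside $R_V$. This turns $K$ into $\int d^3\mathbf x\,h(\mathbf x)\alpha_{0,\mathbf x}\mathcal H$, with $\mathcal H=\int dt\,\dot\chi(t)R_V(\mathcal L_I(t,0))$, and the $n$-th integral in \eqref{eq:state} into
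\begin{equation}\label{eq:Lh}
L_h=\int_{\mathbb R^{3n}}d\mathbf X\,\prod_{j=1}^nh(\mathbf x_j)\int_{\beta S_n}dU\,
\omega^{\beta,c}(A\otimes\alpha_{iu_1,\mathbf x_1}\mathcal H\otimes\dots\otimes\alpha_{iu_n,\mathbf x_n}\mathcal H).
\end{equation}
Then $h\to1$ in $L_h$. We allow any uniformly bounded sequence of cut-offs which tends to $1$ pointwise. In this framework $A$, $K$ and $\mathcal H$ are formal series with coefficients in $\mathcal F$. Nothing else about them will be used.

\section{Expansion of $\omega^{\beta,V}$ over the Matsubara frequencies}\label{sec:expansion}

\subsection{The thermal propagator}

By \eqref{eq:2pt}, the continuation of $\Delta_+^\beta$ to imaginary times $-\beta<u<0$ is
\begin{equation}\label{eq:g}
\Delta^\beta(x+iue_0)=\int d\mu(p)\,e^{ipx}g(u,p),\qquad g(u,p)=\frac{e^{p_0u}}{2p_0(1-e^{-\beta p_0})}.
\end{equation}
The {\bf thermal propagator} is obtained by extending $g$ periodically to all $u\notin\beta\mathbb Z$. If $[u]\in(0,\beta)$ denotes the residue of $u$ modulo $\beta$, then
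\begin{equation}\label{eq:arc}
g(u,p)=\frac{e^{-w[\mp u]}}{2w(1-e^{-\beta w})}\qquad\text{for }p_0=\pm w.
\end{equation}
In particular $g(-u,-p)=g(u,p)$. At the {\bf Matsubara frequencies} $\nu_k=2\pi k/\beta$, $k\in\mathbb Z$, we find
\begin{equation}\label{eq:c}
c(k,p):=\int_{-\beta}^0du\,e^{-i\nu_ku}g(u,p)=\frac{1}{2p_0(p_0-i\nu_k)}
=\frac{1}{w^2+\nu_k^2}\Big(\frac12+i\frac{\pi}{\beta}\frac{k}{p_0}\Big).
\end{equation}
Multiplied by the delta functions contained in $d\mu$, this is the modified Matsubara propagator $\tilde\Delta^\beta(k,p)$ of \cite{BDP19}.

For $U\in\beta B_n\setminus D_n$ the value of a graph is
\begin{equation}\label{eq:FG}
F_G(U):=\Big\langle\prod_{l\in E}\Delta^\beta\big(x_l-y_l+i(u_{s(l)}-u_{r(l)})e_0\big),\Psi_G\Big\rangle=\int d\mu(P)\,I_G(U,P),
\end{equation}
where $P=(p_l)_{l\in E}$, $d\mu(P)=\prod_ld\mu(p_l)$ and
\[
I_G(U,P)=\hat\Psi_G(-P,P)\prod_{l\in E}g(u_{s(l)}-u_{r(l)},p_l),\qquad
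\hat\Psi_G(-P,P)=\prod_{j=0}^n\hat a_j(P_j).
\]
Here $P_j$ lists the momenta $-p_l$ with $s(l)=j$ and $p_l$ with $r(l)=j$. For fixed $U$ every factor $g$ decays exponentially, which justifies \eqref{eq:FG}.

\subsection{Decay of a graph - cycles and sinks}

The measure $d\mu(P)$ lives on finitely many {\bf sheets} $p_{l,0}=\sigma_lw_l$, with $\sigma_l=\pm$. On each of them it is a multiple of the Lebesgue measure in $\mathbf P=(\mathbf p_l)_{l\in E}$.

\begin{proposition}\label{pr:decay}
Let $A_0,\dots,A_n\in\mathcal F$ and $G\in\mathcal G^c_{n+1}$. On every sheet, $I_G(U,\cdot)$ is a Schwartz function of $\mathbf P$, and each of its Schwartz seminorms is bounded uniformly in $U\in\beta B_n\setminus D_n$.
\end{proposition}

\begin{proof}
Fix a sheet. Draw on the edge $l$ an arrow from $s(l)$ to $r(l)$ if $\sigma_l=+$, and from $r(l)$ to $s(l)$ if $\sigma_l=-$. Then an arrow which points to $j$ contributes to $P_j$ the entry $\sigma_lp_l\in\overline{V^+}$. By \eqref{eq:arc}, an arrow from $i$ to $j$ carries the factor $e^{-\tau_lw_l}$, with $\tau_l=[u_j-u_i]$.

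Fix a multi-index $\gamma$. We have $0<\tau_l<\beta$ and $w\geq m$, and the derivatives of $w$ of positive order are bounded. The Leibniz and chain rules thus give, with $C$ independent of $U$,
\begin{equation}\label{eq:bound}
|\partial^\gamma_{\mathbf P}I_G(U,P)|\leq C\,e^{-\sum_l\tau_lw_l}\prod_{j=0}^n\rho_j(P_j),\qquad
\rho_j=\sum_{|\gamma'|\leq|\gamma|}|\partial^{\gamma'}\hat a_j|.
\end{equation}
The exponential is at most $1$ and every $\rho_j$ is polynomially bounded. It is therefore enough to find, near each direction, one factor which decreases rapidly.

The sheet lies in the closed cone $\Gamma=\prod_l\overline{V^{\sigma_l}}$. Let $Q=(q_l)$ be a unit vector of $\Gamma$, and call $l$ \emph{active} if $q_l\neq0$. Start with an active edge and keep following active arrows. Either we come back to a vertex already visited, or we reach a vertex from which no active arrow leaves.

\emph{Cycle.} In the first case there is an oriented cycle of active edges. The sum of the $\tau_l$ along it is positive and vanishes modulo $\beta$, so it is at least $\beta$. Active edges have $q_{l,0}\neq0$. Hence, for some $\kappa>0$, they satisfy $w_l\geq\kappa|P|$ when $P$ is in a small conic neighbourhood of $Q$. There the exponential in \eqref{eq:bound} is at most $e^{-\kappa\beta|P|}$.

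\emph{Sink.} In the second case there is a vertex $j$ which some active arrow enters and none leaves. Then $Q_j$ is a non-zero point of $(\overline{V^+})^{d_j}$. For $P$ in a small conic neighbourhood of $Q$, the direction of $P_j$ is close to that of $Q_j$ and $|P_j|\geq\kappa|P|$ for some $\kappa>0$. There $\rho_j(P_j)$ decreases rapidly in $|P|$, by (M).

Neither the neighbourhoods nor the constants depend on $U$. The unit vectors of $\Gamma$ form a compact set, so finitely many of these neighbourhoods cover the sheet.
\end{proof}

\subsection{Graphical expansion of the state - conservation laws}

We first check that the graphs \eqref{eq:FG} compute the connected functions and extend them symmetrically to the box, \textit{cf.} \cite[Prop.~3.2]{BDP19}.

\begin{proposition}\label{pr:symmetry}
The function $F=\sum_{G\in\mathcal G^c_{n+1}}F_G/\Sym(G)$ on $\beta B_n\setminus D_n$ satisfies
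\[
F(U)=\omega^{\beta,c}(A_0\otimes\alpha_{iu_1}A_1\otimes\dots\otimes\alpha_{iu_n}A_n),\qquad U\in\beta S_n,
\]
and it is invariant under permutations of the pairs $(u_1,A_1),\dots,(u_n,A_n)$.
\end{proposition}

\begin{proof}
For $z_j=t_j+iu_j$ and $z_0=0$ consider
\[
\int d\mu(P)\,\hat\Psi_G(-P,P)\prod_{l\in E}\frac{e^{-ip_{l,0}(z_{s(l)}-z_{r(l)})}}{2p_{l,0}(1-e^{-\beta p_{l,0}})}.
\]
The integrand is entire in $z$, and for $U\in\beta S_n$ its modulus is $|I_G(U,P)|$. Proposition \ref{pr:decay} gives an integrable majorant independent of $z$, which by continuity also serves on the closed simplex. The integral is thus analytic for $U\in\beta S_n$ and continuous up to the boundary. At $t=0$ it equals $F_G(U)$. At $U=0$ it equals the pairing in \eqref{eq:wick}: this is \eqref{eq:2pt} when $\Psi_G$ is smooth, and it follows in general by convolving $\Psi_G$ with an approximate identity and using dominated convergence. This proves the first claim.

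Since $g(-u,-p)=g(u,p)$, exchanging the two ends of an edge in \eqref{eq:FG} is undone by the substitution $p_l\to-p_l$. Hence a relabelling of the vertices $1,\dots,n$, which carry their pairs $(u_j,A_j)$ with them, does not change the value of a graph. It permutes $\mathcal G^c_{n+1}$ and preserves $\Sym(G)$, so it does not change $F$.
\end{proof}

For a family $\xi=(\xi_l)_{l\in E}$ of numbers or vectors, let
\[
\dv_j\xi=\sum_{l:\,s(l)=j}\xi_l-\sum_{l:\,r(l)=j}\xi_l
\]
be its net flow out of the vertex $j$. The set of {\bf conserved frequencies} is
\[
Z_G=\{N=(n_l)\in\mathbb Z^{E}\,|\,\dv_jN=0\text{ for }j=1,\dots,n\}.
\]
Conservation at the vertex $0$ is automatic, because $\sum_{j=0}^n\dv_j\xi=0$.

\begin{theorem}\label{th:frequency}
Let $A_0=A$ and $A_1=\dots=A_n=K$, with $A,K\in\mathcal F$. Then
\begin{equation}\label{eq:box}
\int_{\beta S_n}dU\,\omega^{\beta,c}(A\otimes\alpha_{iu_1}K\otimes\dots\otimes\alpha_{iu_n}K)
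=\frac1{n!}\int_{\beta B_n}F\,dU
=\sum_{G\in\mathcal G^c_{n+1}}\frac{1}{n!\Sym(G)}\int_{\beta B_n}F_G\,dU.
\end{equation}
Moreover, for every $G$ and for arbitrary $A_0,\dots,A_n\in\mathcal F$,
\begin{equation}\label{eq:matsubara}
\int_{\beta B_n}F_G\,dU=\int d\mu(P)\,J_G(P),\qquad
J_G(P)=\beta^{\,n-|E|}\,\hat\Psi_G(-P,P)\sum_{N\in Z_G}\prod_{l\in E}c(n_l,p_l).
\end{equation}
The sum converges absolutely for every on-shell $P$, and $J_G$ is a Schwartz function on every sheet.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:symmetry} the function $F$ is symmetric, which gives \eqref{eq:box}. By Proposition \ref{pr:decay} we may integrate $I_G$ over $U$ before integrating over $P$, and $\int_{\beta B_n}I_G\,dU$ is a Schwartz function on every sheet. It remains to identify it with $J_G$.

For finitely supported sequences $b_l$, put $f_l(u)=\sum_kb_l(k)e^{i\nu_ku}$. Orthogonality of the exponentials gives
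\begin{equation}\label{eq:parseval}
\frac{1}{\beta^n}\int_{\beta B_n}dU\prod_{l\in E}f_l(u_{s(l)}-u_{r(l)})=\sum_{N\in Z_G}\prod_{l\in E}b_l(n_l).
\end{equation}
Let $q=|E|+1\geq2$ and $q'=q/(q-1)>1$. Each difference $u_{s(l)}-u_{r(l)}$ is uniformly distributed modulo $\beta$. By H\"older's inequality, and by the Hausdorff--Young inequality $\|f_l\|_{L^q(du/\beta)}\leq\|b_l\|_{\ell^{q'}}$ \cite[Ch.~IV]{Ka04}, the left side is at most $\prod_l\|b_l\|_{\ell^{q'}}$ in modulus. For arbitrary $b_l\in\ell^{q'}$, we apply this bound to the finite truncations of $|b_l|$ and find that the right side converges absolutely, with the same bound. Both sides are thus continuous multilinear forms on $\ell^{q'}$, and \eqref{eq:parseval} extends to this space by density.

By \eqref{eq:c}, the Fourier coefficients $b_l(k)=c(k,p_l)/\beta$ of $f_l=g(\cdot,p_l)$ are $O(1/|k|)$, so they belong to $\ell^{q'}$. With this choice \eqref{eq:parseval} gives $\int_{\beta B_n}I_G\,dU=J_G$.
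\end{proof}

The prefactor displayed in \cite[Thm.~3.1]{BDP19} is $\beta^{-|E|}$. When conservation is expressed by Kronecker deltas, each integration over $u_j$ supplies a further factor $\beta$, as in \eqref{eq:matsubara}. This normalisation is confirmed in section \ref{sec:example}. We now remove the spatial cut-off.

\begin{theorem}\label{th:momentum}
Let $A,\mathcal H\in\mathcal F$, and let $J_G$ be given by \eqref{eq:matsubara} with $A_0=A$ and $A_1=\dots=A_n=\mathcal H$. Then \eqref{eq:Lh} has the expansion
\begin{equation}\label{eq:LhG}
L_h=\sum_{G\in\mathcal G^c_{n+1}}\frac{L_{h,G}}{n!\Sym(G)},\qquad
L_{h,G}=\int_{\mathbb R^{3n}}d\mathbf X\,W_G(\mathbf X)\prod_{j=1}^nh(\mathbf x_j),
\end{equation}
where $W_G(\mathbf X)=\int d\mu(P)\,J_G(P)\exp\big(i\sum_{j=1}^n\mathbf x_j\cdot\dv_j\mathbf P\big)$ is a Schwartz function. The adiabatic limit exists for every graph, and it conserves the spatial momentum at every vertex:
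\begin{equation}\label{eq:limit}
\lim_{h\to1}L_{h,G}=(2\pi)^{3n}\int d\mu(P)\,J_G(P)\prod_{j=1}^n\delta(\dv_j\mathbf P).
\end{equation}
\end{theorem}

\begin{proof}
We apply Proposition \ref{pr:symmetry} with $A_j=\alpha_{0,\mathbf x_j}\mathcal H$ for $j\geq1$. Since $\prod_jh(\mathbf x_j)$ is symmetric, the integral over the simplex in \eqref{eq:Lh} may be replaced by $1/n!$ times the integral over the box. The translations multiply $\hat\Psi_G(-P,P)$ by $\exp(i\sum_j\mathbf x_j\cdot\dv_j\mathbf P)$, so \eqref{eq:matsubara} yields \eqref{eq:LhG}.

The linear map $\mathbf P\mapsto\mathbf k=(\dv_j\mathbf P)_{j=1}^n$ is onto $\mathbb R^{3n}$, because $G$ is connected and any momentum can be sent along a path from $j$ to $0$. On each sheet we complete $\mathbf k$ to a system of linear coordinates and integrate $J_G$ over the remaining ones. This produces the Schwartz function
\[
v(\mathbf k)=\int d\mu(P)\,J_G(P)\prod_{j=1}^n\delta(\mathbf k_j-\dv_j\mathbf P).
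\]
Hence $W_G(\mathbf X)=\int d\mathbf k\,e^{i\mathbf k\cdot\mathbf X}v(\mathbf k)$ is a Schwartz function too. By dominated convergence and Fourier inversion, $L_{h,G}\to\int W_G\,d\mathbf X=(2\pi)^{3n}v(0)$, which is \eqref{eq:limit}.
\end{proof}

\section{A practical computation: the graph with two edges}\label{sec:example}

The first order correction for a quadratic interaction comes from the graph with $n=1$ and two edges. In the adiabatic limit $\mathbf p_2=-\mathbf p_1$, so the edges have the same $w$. Put $b=(1-e^{-\beta w})^{-1}$.

If both energies are positive, the two arrows point to the vertex $1$, which is a sink. The product of the propagators is $b^2e^{-2wu_1}/4w^2$. It has no exponential damping uniform in $u_1$, and the rapid decay is supplied by (M). Two negative energies make the vertex $0$ a sink in the same way.

If the energies are opposite, the arrows form a cycle with arcs $u_1$ and $\beta-u_1$. The product of the propagators is then $b^2e^{-\beta w}/4w^2$ for every $u_1$. The frequency sum in \eqref{eq:matsubara}, with its prefactor $\beta^{n-|E|}=\beta^{-1}$, is
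\[
\frac1\beta\sum_{k\in\mathbb Z}\frac{1}{4w^2(w-i\nu_k)^2}=\frac{\beta}{16w^2\sinh^2(\beta w/2)}=\beta\,\frac{b^2e^{-\beta w}}{4w^2},
\]
in agreement with the direct integration over $u_1\in(0,\beta)$.

\end{document}
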